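\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{bm}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Subcritical elongation and stable minor-axis motion of a diffusiophoretic droplet with all deformation modes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze the energetics-based model of a deformable diffusiophoretic droplet, proposed by Kitahata, Koyano, Kobayashi, and Nagayama, without truncating the droplet shape. Their phase diagram was obtained for one radius, with only the second deformation mode and a fitted cubic coefficient. Keeping all modes at fixed area, we reduce the free-boundary problem to ordinary differential equations on a center manifold and obtain the coefficients in closed form. We prove that the cubic coefficient has the sign opposite to the fitted one for every radius. Coupling to the fourth mode makes the elongation subcritical, so that the immobile deformed droplet is unstable near its onset. Motion along the minor axis survives, and for every radius it is stable near its onset when the line tension exceeds an explicit value. An explicit fifth-order coefficient proves bistability of rest and motion for small radii, for large radii, and for the radius used in the earlier simulations.
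\end{abstract}

\maketitle

\section{Introduction}

An object that releases a surfactant onto a water surface can be driven by the surface tension gradient that it creates. Camphor particles and alcohol droplets are familiar examples of these Marangoni surfers~\cite{Nakata1997,Nakata2015,Nagai2005}. Together with other active droplets~\cite{Michelin}, they serve as simple systems in which a symmetric state at rest gives way to spontaneous motion.

For a droplet, the forces that cause motion also change the shape, and the shape acts back on the motion. A slightly elliptic camphor particle prefers to move along its minor axis~\cite{Kitahata2013}, and alcohol droplets deform as they move~\cite{Nagai2005}. Ohta and Ohkuma described this coupling by equations for the velocity and a deformation tensor, chosen on symmetry grounds~\cite{OhtaOhkuma}. Equations of this kind were later derived by formal expansion for excitable media~\cite{OOS} and for chemically active drops~\cite{Yoshinaga}. A phase-field model of a floating droplet has also been proposed~\cite{Nagayama2023}.

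Recently, Kitahata \textit{et al.}~\cite{KKKN} derived a model for a floating droplet from its surface and line energies. Retaining the second Fourier mode of the shape, they found three stable states: immobile circular (IC), immobile deformed (ID), and mobile deformed (MD) droplets. In their analysis the ID droplet appears through a supercritical pitchfork bifurcation. This conclusion rests on a cubic term that lies beyond the accuracy of their expansion, and its coefficient was fitted to simulations of the two-mode model, in which only translation and the second mode are allowed. However, the second mode excites the fourth mode at second order, and the fourth mode contributes to the same cubic term. The truncation therefore cannot decide whether the ID droplet is stable.

In this paper, we remove the truncation and determine which steady states near the circle are stable, for an arbitrary radius. The main result is that the elongation is always subcritical, whereas the MD droplet remains stable. Section~\ref{sec:model} states the model at finite deformation. Section~\ref{sec:linear} treats the linear stability of the IC droplet. In Sect.~\ref{sec:reduction} we obtain an ordinary differential equation (ODE) model with no adjustable coefficient, and in Sect.~\ref{sec:analysis} we analyze it. Section~\ref{sec:discussion} compares the results with earlier work. The longer proofs are in the appendices.

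\section{Modeling \label{sec:model}}

We use the dimensionless variables of Ref.~\cite{KKKN}. The droplet occupies a plane region $\Omega(t)$ with area $A=\pi R^2$, centroid $\bm r_c$, and indicator function $\chi$. The concentration $u$ obeys
\begin{equation}
\partial_t u=\nabla^2u-u+\chi/A. \label{eq:u}
\end{equation}
At fixed area, the surface and line energies add up, apart from a constant, to
\begin{equation}
E=\iint_\Omega u\,dA+\tau\oint_{\partial\Omega}d\ell ,
\end{equation}
where $\tau>0$ is the line tension.

Let $\bm e_n$, $V$, and $H$ be the outward normal, the normal velocity, and the curvature of the periphery, and let $\bm v=d\bm r_c/dt$. With $u$ frozen, $dE/dt=\oint(\tau H+u)V\,d\ell$. We assign a friction $\eta_t$ to translation and a friction $\eta_2$ to deformation, and minimize
\[
\frac{dE}{dt}+\frac{\eta_t}{2}|\bm v|^2+\frac{\eta_2}{2\pi R^3}\oint(V-\bm v\cdot\bm e_n)^2d\ell
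\]
over area-preserving $V$. Since $\oint H\bm e_n\,d\ell=\bm 0$, this gives
\begin{align}
\eta_t\bm v&=\bm F\equiv-\oint_{\partial\Omega}u\,\bm e_n\,d\ell, \label{eq:v}\\
\frac{\eta_2}{\pi R^3}(V-\bm v\cdot\bm e_n)&=-\Pi(\tau H+u). \label{eq:V}
\end{align}
Here $\Pi$ is the orthogonal projection in $L^2(\partial\Omega)$ that removes affine functions of position.

Equations~\eqref{eq:u}, \eqref{eq:v}, and \eqref{eq:V} are the model of this paper. Their linearization about the resting circle is that of Ref.~\cite{KKKN}, with friction $\eta_2$ for every mode $k\ge2$ and stiffness
\begin{equation}
\kappa_k=\pi(k^2-1)\tau R .
\end{equation}
Reference~\cite{KKKN} has $k^2$ in place of $k^2-1$, because the area of its shapes grows at second order. As in that work, we take $\eta_t$ and $\kappa_2$ as control parameters.

We write a shape near the circle as
\begin{equation}
\Omega=\bm r_c+e^{S}\Omega_\varphi,\quad
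S=\begin{pmatrix}a_2&b_2\\ b_2&-a_2\end{pmatrix},\quad
\Omega_\varphi=\{r^2<R^2[1+2\varphi(\theta)]\}. \label{eq:chart}
\end{equation}
The function $\varphi$ is $\sum_{k\ge3}(a_k\cos k\theta+b_k\sin k\theta)$ plus a first mode of order $\varphi^2$ that keeps the centroid of $\Omega_\varphi$ at the origin. The area is then exactly $A$. By the implicit function theorem, the absence of a second mode in $\varphi$ determines $S$ uniquely. To first order, $a_k$ and $b_k$ are the amplitudes of Ref.~\cite{KKKN}. We set $z=a_2+ib_2$ and $v=v_x+iv_y$, and write $s$ for $z$ when it is real.

A steady state has a constant velocity, and its shape and concentration are constant in the comoving frame. It is characterized by Eq.~\eqref{eq:v} and the condition that $\tau H+u$ is affine on $\partial\Omega$. Steady states therefore do not depend on the friction law for deformation. Stability always means linear stability in the comoving frame. A state is stable if its spectrum lies in $\operatorname{Re}\lambda<0$, apart from a simple zero eigenvalue due to rotation for a noncircular state. It is unstable if it has an eigenvalue with $\operatorname{Re}\lambda>0$.

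\section{Linear stability of the immobile circular droplet \label{sec:linear}}

With $J_n$, $I_n$, and $K_n$ the usual Bessel functions, we define
\begin{equation}
P_n=I_n(R)K_n(R),\qquad Y=P_1-P_2,\qquad \D=R\,\frac{d}{dR}.
\end{equation}
We also write $p=1+q^2$ and $d\nu_k=J_k(qR)^2q\,dq$ on $q>0$, so that $P_k(R\sqrt{1+\lambda})=\int d\nu_k/(p+\lambda)$. The properties of these quantities are collected in Appendix~\ref{app:bessel}.

The concentration $u_0$ around the IC droplet has slope $u_0'(R)=-RP_1/A$. A displacement $Ra_ke^{\lambda t}\cos k\theta$ of the periphery acts as a ring source. It changes the concentration on the displaced periphery by
\[
\frac{a_k}{\pi}\left[P_k(R\sqrt{1+\lambda})-P_1(R)\right]e^{\lambda t}\cos k\theta ,
\]
where $k=1$ is a rigid shift. Equations~\eqref{eq:v} and \eqref{eq:V} become $T_1v=0$ and $T_ka_k=0$ $(k\ge2)$, with
\begin{align}
T_1(\lambda)&=\eta_t-\int\frac{d\nu_1}{p(p+\lambda)}, \label{eq:T1}\\
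T_k(\lambda)&=\Delta_k+\lambda\left[\eta_2-R^2\int\frac{d\nu_k}{p(p+\lambda)}\right], \label{eq:Tk}\\
\Delta_k&=\kappa_k-R^2(P_1-P_k).
\end{align}
Dispersion relations of this type are known for domains in reaction-diffusion systems~\cite{OMK,MuratovOsipov}. Near $\lambda=0$,
\begin{equation}
T_1=\eta_t-f_1+m\lambda+O(\lambda^2),\qquad
T_2=\kappa_2-\tilde g_0+\tilde\eta_2\lambda+O(\lambda^2),
\end{equation}
where
\begin{equation}
f_1=-\tfrac12\D P_1,\quad \tilde g_0=R^2Y,\quad m=\tfrac14R^2Y,\quad
\tilde\eta_2=\eta_2-\eta_c,\quad \eta_c=-\tfrac12R^2\D P_2 .
\end{equation}

If $\eta_2<\eta_c$, then $T_2$ has a positive root already at $\Delta_2=0$. \textit{From now on we assume $\eta_2>\eta_c$.} At $R=1$ we have $\eta_c\simeq0.0228$, so the value $\eta_2=0.1$ of Ref.~\cite{KKKN} is covered.

\medskip\noindent\textbf{Result 1.} \textit{The IC droplet is stable if $\eta_t>f_1$ and $\kappa_2>\tilde g_0$, and unstable if either inequality is reversed. On the boundary of the stable region, the only spectrum in $\operatorname{Re}\lambda\ge0$ is $\lambda=0$. It belongs to translation, to the second mode, or to both.}
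\medskip

To prove this, let $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, so that $|p+\lambda|>p$. The integral in Eq.~\eqref{eq:T1} then has modulus less than $f_1$, and $T_1\neq0$ for $\eta_t\ge f_1$. Appendix~\ref{app:bessel} shows that
\begin{equation}
R^2\!\int\frac{d\nu_k}{p^2}\le\eta_c\quad(k\ge2),\qquad
\Delta_k>\frac{k^2-1}{3}\Delta_2\quad(k\ge3). \label{eq:order}
\end{equation}
Hence $\operatorname{Re}(T_k/\lambda)>0$ for all $k\ge2$ when $\Delta_2\ge0$, and $T_k(0)>0$ for $k\geq3$. Conversely, if $\eta_t<f_1$ or $\Delta_2<0$, then $T_1$ or $T_2$ changes sign on the positive real axis.

\section{Reduction to ODE model including all deformation modes \label{sec:reduction}}

Prescribe small $v$ and $z$, and let $u$ be the steady concentration in the comoving frame. Since $\Delta_k>0$ for $k\ge3$, the higher modes relax to a unique $\varphi(v,z)$. What remains is the force $F-\eta_tv$, with $F=F_x+iF_y$, and the force on the second mode,
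\begin{equation}
G=-\oint_{\partial\Omega}(\tau H+u)\left(\bm w^{(a)}+i\bm w^{(b)}\right)\cdot\bm e_n\,d\ell .
\end{equation}
Here $\bm w^{(a)}=(x,-y)$ and $\bm w^{(b)}=(y,x)$, with the origin at $\bm r_c$. The steady states near the circle are exactly the solutions of $F=\eta_tv$ and $G=0$.

Near the point $(\eta_t,\kappa_2)=(f_1,\tilde g_0)$, the flow on the center manifold is
\begin{equation}
\begin{pmatrix}m\,dv/dt\\ \tilde\eta_2\,dz/dt\end{pmatrix}
=\left[I+O(\epsilon)\right]\begin{pmatrix}F-\eta_tv\\ G\end{pmatrix}, \label{eq:ode}
\end{equation}
where $\epsilon$ measures the amplitudes and the distance from that point. On the rest of the stability boundary only one variable is critical. Its line of Eq.~\eqref{eq:ode} then holds after the other variable has been eliminated by setting its force to zero. These statements are proved in Appendix~\ref{app:reduction}.

The forces are calculated in Appendix~\ref{app:coef}:
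\begin{align}
F&=f_1v-2m\,z\bar v-f_3|v|^2v+O(|v||z|^2+|v|^3|z|+|v|^5), \label{eq:F}\\
G&=-\Delta_2z-g_2v^2-h|z|^2z+O(|v|^2|z|+|v|^4+|\Delta_2||z|^3+|z|^5). \label{eq:G}
\end{align}
The coefficients
\begin{equation}
f_3=\frac{R^2}{32}(4+\D)Y>0,\qquad g_2=-\frac{R^2}{16}\D Y=m-2f_3>0 \label{eq:f3g2}
\end{equation}
agree with those of Ref.~\cite{KKKN}, as do $f_1$, $\tilde g_0$, and $2m$ (called $\tilde f_1$ there). That memory of the concentration produces an effective mass is known~\cite{Koyano2016}. Here the mass is exactly $\tilde g_0/4$, and the same memory lowers the friction of the second mode by $\eta_c$.

The new coefficient is the cubic one,
\begin{equation}
h=4R^2\left(\cA-\frac{\cB^2}{2\cC}\right), \label{eq:h}
\end{equation}
with
\begin{align}
\cA&=\tfrac1{32}(1-\D)(3+\D)Y,\nonumber\\
\cB&=\tfrac54Y-P_2+\tfrac32P_3+\tfrac12\D P_2, \label{eq:ABC}\\
\cC&=4P_1-5P_2+P_4>0.\nonumber
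\end{align}
The term $\cA$ is the contribution of exact ellipses. The term $\cB^2/2\cC$ is the energy released when the fourth mode relaxes to $a_4=-(\cB/\cC)s^2$. In Appendix~\ref{app:sign} we prove that the latter always dominates:
\begin{equation}
h<0\qquad\text{for every }R>0. \label{eq:hneg}
\end{equation}
At $R=1$ we have $4\cA\simeq0.0746$ but $h\simeq-0.0322$. The limits are $h\sim-29R^2/224$ as $R\to0$ and $h\sim-2295/(512R^3)$ as $R\to\infty$.

\section{Analysis of ODE model \label{sec:analysis}}

We begin with the droplet at rest.

\medskip\noindent\textbf{Result 2.} \textit{For every $R$ and $\eta_t$, the ID droplet bifurcates subcritically at $\kappa_2=\tilde g_0$. Near the bifurcation it exists only for $\kappa_2>\tilde g_0$, has $|z|^2\sim\Delta_2/|h|$, and is unstable with growth rate $\sim2\Delta_2/\tilde\eta_2$.}
\medskip

States that are symmetric under $\bm r\to-\bm r$ form an invariant subspace on which $F=0$. In this subspace only $z$ is critical, whatever $\eta_t$ is. After a rotation we may take $z=s$ real. Equations~\eqref{eq:G} and \eqref{eq:hneg} show that the nonzero roots of $G$ satisfy $s^2\sim\Delta_2/|h|$, and that $\partial G/\partial s\sim2\Delta_2>0$ there. Equation~\eqref{eq:ode} gives the growth rate.

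Next we consider the moving droplet, with $v$ taken real and positive.

\medskip\noindent\textbf{Result 3.} \textit{For every $R$ and every $\kappa_2>\tilde g_0$, a branch of MD droplets bifurcates at $\eta_t=f_1$, and it is unique up to rotation. The droplets are mirror symmetric about the direction of motion, which is their minor axis:}
\begin{align}
z&=-\frac{g_2}{\Delta_2}v^2+O(v^4), \label{eq:MDz}\\
\eta_t&=\Lambda(v)\equiv f_1+c_3v^2+c_5v^4+O(v^6),\qquad c_3=\frac{2mg_2}{\Delta_2}-f_3. \label{eq:MD}
\end{align}
\textit{Near the onset they are stable where $\Lambda'(v)<0$ and unstable where $\Lambda'(v)>0$. In particular, the bifurcation is supercritical and stable for $\kappa_2>\kappa_*$ and subcritical for $\kappa_2<\kappa_*$, where}
\begin{equation}
\kappa_*=\frac{2m^2}{f_3}=\frac{4R^2Y^2}{4Y+\D Y}>\tilde g_0 . \label{eq:kstar}
\end{equation}

Since $\Delta_2>0$, the equation $G=0$ has the unique small solution~\eqref{eq:MDz}. Uniqueness implies the mirror symmetry, and $z<0$ means that the droplet is shortest along $\bm v$. Substitution into Eq.~\eqref{eq:F} gives $F=v\Lambda(v)$. By Eq.~\eqref{eq:ode}, the two critical eigenvalues are the rotational zero and $v\Lambda'(v)[1+O(\epsilon)]/m$. Finally, $c_3=0$ at $\kappa_2=\tilde g_0+2mg_2/f_3$, which is Eq.~\eqref{eq:kstar} because $\tilde g_0=4m$ and $g_2=m-2f_3$.

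At $R=1$ we obtain $\kappa_*\simeq0.156$, the value found in Ref.~\cite{KKKN}. This point is therefore unaffected by the higher modes. The behavior near it is decided by $c_5$, which does involve the third mode. Appendix~\ref{app:c5} gives $c_5$ at $\kappa_2=\kappa_*$ in closed form and shows that
\begin{equation}
c_5\sim-\frac{9R^2}{256}\ \ (R\to0),\qquad c_5\simeq-0.0069\ \ (R=1),\qquad c_5\sim-\frac{R}{4608}\ \ (R\to\infty). \label{eq:c5values}
\end{equation}

\medskip\noindent\textbf{Result 4.} \textit{Let $c_5<0$ at $\kappa_2=\kappa_*$, as is the case for all sufficiently small $R$, for all sufficiently large $R$, and for $R=1$. Then, for $\kappa_2$ slightly below $\kappa_*$, stable IC and MD droplets coexist for}
\begin{equation}
0<\eta_t-f_1<\frac{c_3^2}{4|c_5|}\,[1+o(1)].
\end{equation}

Indeed, $c_3$ is then small and positive. The function $\Lambda$ rises to a maximum at $v^2\sim c_3/(2|c_5|)$ and decreases beyond it, and Results 1 and 3 apply.

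It remains to examine the point where both instabilities meet.

\medskip\noindent\textbf{Result 5.} \textit{Near $(\eta_t,\kappa_2)=(f_1,\tilde g_0)$, every steady state close to the resting circle, other than the IC droplet, is unstable.}
\medskip

For $v=0$ this is Result 2. Let $v>0$. The component $F_y$ is odd in both $v$ and $b_2$, so $F_y=-2mvb_2[1+O(\epsilon)]$. A steady state therefore has $z=s$ real. At such a state $\partial_v(F-\eta_tv)=O(v^2)$ and $\partial_sG=O(\epsilon)$, and hence
\begin{equation}
\det\frac{\partial(F-\eta_tv,\,G)}{\partial(v,s)}=-4mg_2v^2[1+O(\epsilon)]<0 .
\end{equation}
By Eq.~\eqref{eq:ode} there is a positive eigenvalue.

These results cover the whole $\eta_t$-$\kappa_2$ plane. Where the IC droplet is stable, it is an isolated steady state. Where it is unstable, all sufficiently close steady states inherit its unstable eigenvalue. Thus the only stable steady states near the resting circle are the IC droplet and the MD droplets of Result 3.

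\section{Discussion and Conclusion \label{sec:discussion}}

Our results do not conflict with the simulations of Ref.~\cite{KKKN}, which solved the two-mode model. For that model, Appendix~\ref{app:twomode} gives the cubic coefficient in closed form,
\begin{equation}
h_0=R^2\left(4\cA-\tfrac32\cB+\tfrac94Y-\tfrac14\D Y\right). \label{eq:h0}
\end{equation}
This is $0.158$ at $R=1$. It is about $10\%$ above the value $0.1436$, which was fitted with a smoothed periphery and amplitudes up to $0.3$. The change from $h_0>0$ to $h<0$ thus comes from treating the shape and the energy consistently at third order. The stable, weakly deformed ID droplet is a product of the truncation. So is its coexistence with the MD droplet near the point $(f_1,\tilde g_0)$. In contrast, the thresholds $f_1$, $\tilde g_0$, and $\kappa_*$ and the minor-axis motion persist.

A droplet at rest is a critical point of its perimeter plus a screened Coulomb repulsion, an energy that also governs domains in reaction-diffusion systems~\cite{GMP}. In three dimensions, Frank proved that the bifurcation from the ball is transcritical without screening~\cite{Frank}, and the stability threshold with screening has been determined~\cite{BDT}. In two dimensions the quadratic term vanishes by symmetry, and the type of bifurcation depends on a competition at the next order. Subcritical bifurcations were found numerically for dipolar domains by Kent-Dobias and Bernoff~\cite{KDB}. Xu and Du conjectured from simulations that the bifurcation is subcritical for the logarithmic interaction~\cite{XuDu}. That interaction corresponds to $R\to0$, where our coefficient $h/R^2\to-29/224$ has the conjectured sign. We know of no earlier proof of Eq.~\eqref{eq:hneg}.

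The analysis is local. It does not exclude strongly deformed stable droplets, such as the nonconvex shapes computed in Ref.~\cite{XuDu}, and it does not follow the MD branch to large speed. We have also not proved that $c_5<0$ for all intermediate radii, although Eq.~\eqref{eq:c5} can be evaluated at any given $R$.

In conclusion, we have determined the stable steady states near the circle for a diffusiophoretic droplet with all deformation modes and an arbitrary radius. The droplet can start to move along its minor axis either continuously or with hysteresis. It cannot pass continuously from the circle to a stable elongated shape at rest.

\appendix

\section{Properties of the Bessel function products \label{app:bessel}}

For an auxiliary variable $t>0$, let $x=1/(2t)$. Weber's integral~\cite{Watson} reads
\begin{equation}
\int_0^\infty J_n(aq)J_n(q)e^{-tq^2}q\,dq=xe^{-x(1+a^2)/2}I_n(ax).
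\end{equation}
We denote its value at $a=1$ by $\psi_n=xe^{-x}I_n(x)$. Multiplying by $a^n$ and applying $(a^{-1}\partial_a)^l$ at $a=1$ gives
\begin{equation}
\int_0^\infty J_{n-l}(q)J_n(q)e^{-tq^2}q^{l+1}dq=x^l\sum_{i=0}^l(-1)^i\binom li\psi_{n-l+i}. \label{eq:lower}
\end{equation}
Let $\Lp f=\int_0^\infty e^{-R^2t}f\,dt$ and $\N=x\,d/dx$. Then $P_n=\Lp\psi_n$, and integration by parts gives $\D\Lp=\Lp(2\N-2)$. The recurrences for $I_n$ become
\begin{equation}
x(\psi_{n-1}-\psi_{n+1})=2n\psi_n,\qquad
\N\psi_n=(n+1)\psi_n-x(\psi_n-\psi_{n+1}). \label{eq:rec}
\end{equation}

Expanding $e^{x(1+\cos\theta)}$ in the integral representation of $I_n$, we have
\begin{equation}
e^xI_n(x)=\sum_{j\ge0}\binom{2j}{j+n}\frac{(x/2)^j}{j!}. \label{eq:series}
\end{equation}
Since $\binom{2j}{j+n}-\binom{2j}{j+n+1}=\frac{2n+1}{2j+1}\binom{2j+1}{j+n+1}$, the quantity $(\psi_n-\psi_{n+1})/(2n+1)$ is positive and strictly decreasing in $n$. This has three consequences:
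\begin{itemize}
\item $Y=\Lp(\psi_1-\psi_2)>0$ and $\D Y<0$.
\item $\int d\nu_k/p^2=R^2\Lp(t\psi_k)$ decreases with $k$.
\item $P_1-P_k<(k^2-1)Y/3$ for $k\ge3$, because $\sum_{n=1}^{k-1}(2n+1)=k^2-1$.
\end{itemize}
The last two prove Eq.~\eqref{eq:order}, and the last with $k=4$ gives $\cC>0$.

We define $n_j=\int d\nu_1/p^j$, so that $f_1=n_2$ and $m=n_3$. Rescaling $q$ shows that $2j\,n_{j+1}=(2j-2-\D)n_j$. Moreover, $n_3=R^4\Lp(t^2\psi_1)/2$ and $2\,d(t^2\psi_1)/dt=\psi_1-\psi_2$. Therefore
\begin{align}
n_3&=\frac{R^2}{4}Y,&n_4&=\frac{R^2}{24}(2-\D)Y,\nonumber\\
n_5&=\frac{R^2}{192}(4-\D)(2-\D)Y,&n_6&=\frac{R^2}{1920}(6-\D)(4-\D)(2-\D)Y. \label{eq:moments}
\end{align}

Derivatives of $P_n$ follow, for $n\geq1$, from
\[
\D P_n=\frac{R^2}{2n}(P_{n+1}-P_{n-1}),\qquad \D(P_{n-1}+P_n)=2(n-1)P_{n-1}-2nP_n .
\]
At $R=1$, tabulated Bessel functions give
\begin{align*}
(P_0,\dots,P_4)&\simeq(0.533045,\ 0.340173,\ 0.220568,\ 0.157424,\ 0.121069),\\
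(Y,\D Y,\D^2Y,\D^3Y)&\simeq(0.11961,\ -0.11055,\ -0.01681,\ 0.14225).
\end{align*}
As $R\to0$, we have $P_n\to1/(2n)$ for $n\geq1$ and $Y=\frac14+\frac14R^2\ln R+O(R^2)$. As $R\to\infty$,
\begin{equation}
P_n=\frac1{2R}\left[1-\frac{4n^2-1}{8R^2}+\frac{3(4n^2-1)(4n^2-9)}{128R^4}+O(R^{-6})\right]. \label{eq:largeR}
\end{equation}
These expansions may be differentiated termwise.

\section{Detailed derivation of the reduction in Eq.~\eqref{eq:ode} \label{app:reduction}}

First we fix the periphery. Let $\zeta(r)$ be a smooth cutoff that equals 1 near $r=R$ and vanishes near $0$ and $\infty$. Set
\[
\Psi(\bm y)=\bm y+\zeta(|\bm y|)\left(\sqrt{1+2\varphi}\;e^S-I\right)\bm y,\qquad U(\bm y)=u(\bm r_c+\Psi(\bm y)).
\]
In the variable $\bm y$ the source is the fixed disk. For $\Xi=(z,\varphi,U-u_0)$ we use the Hilbert spaces
\[
\mathcal X_1=\mathbb C\times H^3(S^1)\times H^2(\mathbb R^2),\qquad
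\mathcal X_0=\mathbb C\times H^1(S^1)\times L^2(\mathbb R^2),
\]
where only the modes $k\ge3$ of $\varphi$ are independent. Now $H^3(S^1)\subset C^2$, $H^1(S^1)$ is an algebra, and the trace of $U$ on the circle lies in $H^{3/2}$. The model therefore takes the form $\dot\Xi=\mathcal F(\Xi)$, where $\mathcal F:\mathcal X_1\to\mathcal X_0$ is analytic near $0$ and commutes with rotations and reflections.

The linearization $L$ differs from $\mathrm{diag}(0,\ \pi R\tau\eta_2^{-1}\partial_\theta^2,\ \nabla^2-1)$ by a compact operator from $\mathcal X_1$ to $\mathcal X_0$. Hence $L$ is sectorial, and its spectrum in $\operatorname{Re}\lambda>-1$ consists of isolated eigenvalues. Solving the resolvent equation mode by mode amounts to dividing by $T_k$, so these eigenvalues are the zeros of the $T_k$. On the stability boundary the zero eigenvalue is semisimple, because $T_1'(0)=m$ and $T_2'(0)=\tilde\eta_2$ do not vanish.

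Next we construct the constrained states. For given small $(v,z)$, we solve the steady comoving equation for $u$ together with
\begin{equation}
\tau H+u=\mu_0+\bm\mu_1\cdot(\bm r-\bm r_c)+\operatorname{Re}(\bar\mu_2e^{2i\theta})\quad\text{on }\partial\Omega,
\end{equation}
where $\theta$ is the parameter in Eq.~\eqref{eq:chart}. The derivative with respect to the mode $k\ge3$ is $\Delta_k/(\pi R^2)$, which is positive and grows like $k^2$. The implicit function theorem gives a unique analytic solution $(\varphi,\mu_0,\bm\mu_1,\mu_2)$. The affine terms do not contribute to $G$, since $\bm w^{(a)}$ and $\bm w^{(b)}$ are divergence free and have zero mean over $\Omega$. Thus $G=-\pi R^2[I+O(\epsilon)]\mu_2$, and the state is steady exactly when $F=\eta_tv$ and $G=0$.

We use the center manifold theorem in the following form~\cite{Mielke,HaragusIooss}. Let $\mathcal F$ be smooth between Hilbert spaces. Suppose that the spectrum of $L$ on the imaginary axis consists of finitely many eigenvalues of finite multiplicity, separated from the rest by a strip, and that $\|(i\omega-L)^{-1}\|=O(1/|\omega|)$ for large real $\omega$. Then there is a parameter-dependent invariant manifold, of any prescribed finite smoothness, that is tangent to the critical eigenspace and contains all solutions that stay small for all times. It inherits the isometric symmetries. The hypotheses hold by Result 1 and sectoriality.

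Let $\xi$ collect the critical variables among $(v,z)$, and let $\Gamma(\xi)$ collect their forces among $(F-\eta_tv,G)$. We parametrize the center manifold as $X(\xi)$, using $F/\eta_t$ and $z$ as coordinates, so that $\mathcal F(X)=X'\dot\xi$. The constrained state $\hat X(\xi)$ fails to be steady only because of $\Gamma$. Hence $\mathcal F(\hat X)=\mathcal J(\xi)\Gamma$ with a smooth linear map $\mathcal J(\xi)$. Subtracting, we find
\begin{equation}
[L+O(\epsilon)](X-\hat X)=X'\dot\xi-\mathcal J\Gamma .
\end{equation}
In addition, the coordinates of $X$ and $\hat X$ differ by a linear function of $\Gamma$. Since the zero eigenvalue is semisimple, this linear system for $(X-\hat X,\dot\xi)$ is invertible for small $\epsilon$. With $\mathcal P$ the spectral projection onto $\ker L$, it yields
\[
\dot\xi=\left[X'(0)^{-1}\mathcal P\mathcal J(0)+O(\epsilon)\right]\Gamma .
\]
The operator $\mathcal P\mathcal J(0)$ is the residue at $\lambda=0$ of $(\lambda-L)^{-1}\mathcal J(0)$, the linear response to applied forces proportional to $e^{\lambda t}$. The responses of $v$ and $z$ are $1/T_1$ and $1/T_2$, with residues $1/m$ and $1/\tilde\eta_2$. This proves Eq.~\eqref{eq:ode}. The same argument applies within any subspace fixed by a symmetry.

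At a steady state $\Gamma=0$, so the Jacobian of the reduced flow is the matrix in brackets times $\partial\Gamma/\partial\xi$. Its eigenvalues are eigenvalues of the full linearization. The remaining spectrum stays in $\operatorname{Re}\lambda<0$, because that linearization is a small perturbation of $L$.

\section{Detailed derivation of the coefficients \label{app:coef}}

Symmetry dictates the form of Eqs.~\eqref{eq:F} and \eqref{eq:G}, so it suffices to take $v$ and $z=s$ real. The Fourier transform of the steady concentration is $\hat u=\hat\chi/[A(1+|\bm k|^2-ivk_x)]$. We put $\bm k=e^{-S}\bm q$ with $\bm q=q(\cos\vartheta,\sin\vartheta)$. Then $k_x=e^{-s}q\cos\vartheta$, and
\begin{align}
1+|\bm k|^2&=p_s\equiv1+q^2(\cosh2s-\sinh2s\cos2\vartheta),\\
\hat\chi&=\frac{2\pi R}{q}J_1(qR)+2\pi R^2\sum_{k\ge3}(-i)^ka_kJ_k(qR)\cos k\vartheta+O(\varphi^2). \label{eq:chihat}
\end{align}
Parseval's identity gives $F=v\Phi$. It also shows that the part of $u$ that is even in $v$ exerts the forces $-\partial_sW$ and $-\partial_{a_k}W$ on the shape, where
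\begin{equation}
\Phi=\frac1{4\pi^2A}\int\frac{|\hat\chi|^2k_x^2}{p_s^2+v^2k_x^2}\,d^2q,\qquad
W=\frac1{8\pi^2A}\int\frac{|\hat\chi|^2p_s}{p_s^2+v^2k_x^2}\,d^2q . \label{eq:PhiW}
\end{equation}
The odd part exerts no force on $s$ if the shape is centrally symmetric.

For an ellipse ($\varphi=0$), define $Q_{j,l}=\pi^{-1}\iint q^{-2}k_x^{2j}p_s^{-l}\,d\nu_1d\vartheta$. Up to $O(v^6)$,
\[
\Phi=Q_{1,2}-v^2Q_{2,4}+v^4Q_{3,6},\qquad 2W=Q_{0,1}-v^2Q_{1,3}+v^4Q_{2,5}.
\]
With $\omega=q^2/p=1-1/p$, the angular integrals are
\begin{align}
Q_{0,1}&=2\int q^{-2}(p^2+4q^2\sinh^2s)^{-1/2}d\nu_1, \label{eq:Q01}\\
Q_{1,l}&=\int p^{-l}\left\{1+(l\omega-2)s+[2-4l\omega+l(l+1)\omega^2]s^2\right\}d\nu_1+O(s^3),\\
Q_{2,l}&=\int q^2p^{-l}\left\{\tfrac34+(l\omega-3)s\right\}d\nu_1+O(s^2),\\
Q_{3,6}&=\tfrac58\int q^4p^{-6}d\nu_1+O(s).
\end{align}
Counting $s$ as $O(v^2)$, we obtain, up to $O(v^6)$,
\begin{align}
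\Phi&=f_1-2ms-f_3v^2+\Phi_1s^2+\Phi_2sv^2+f_5v^4, \label{eq:Phiexp}\\
\partial_sW&=-\tilde g_0s+g_2v^2+\tilde g_2sv^2+g_4v^4. \label{eq:Wexp}
\end{align}
Here $f_3=\frac34(n_3-n_4)=\frac34\int q^2p^{-4}d\nu_1>0$ and $g_2=\frac12(3n_4-n_3)$. By Eq.~\eqref{eq:moments} these are Eq.~\eqref{eq:f3g2}, and the other coefficients are
\begin{align}
\Phi_1&=6n_4-4n_3=-R^2(2+\D)Y/4,\nonumber\\
\Phi_2&=-n_3+5n_4-4n_5=-R^2\D(4+\D)Y/48,\nonumber\\
f_5&=\tfrac58(n_4-2n_5+n_6)=R^2(2-\D)(4+\D)(6+\D)Y/3072, \label{eq:higher}\\
\tilde g_2&=-2n_3+12n_4-12n_5=-R^2\D(2+\D)Y/16,\nonumber\\
g_4&=\tfrac12(2n_4-7n_5+5n_6)=R^2\D(2-\D)(4+\D)Y/768.\nonumber
\end{align}
The higher modes satisfy $\varphi=O(|z|^2+|v||z|+|v|^3)$, and they do not affect $f_1$, $m$, $f_3$, or $g_2$.

To find $h$, we set $v=0$ and $\Delta_2=0$, that is, $\tau=RY/(3\pi)$. Then $G=-\partial_sE_0$ and $\varphi$ is a critical point of $E_0=\tau|\partial\Omega|+W$. By symmetry only even modes occur, with $a_k=O(s^{k/2})$. Thus only $a_4$ enters $E_0$ at order $s^4$.

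The ellipse has line element $R\sigma^{1/2}d\theta$ and curvature $\sigma^{-3/2}/R$, where $\sigma=\cosh2s-\sinh2s\cos2\theta$. The mode $a_4$ changes the perimeter at first order by $Ra_4\int\sigma^{-3/2}\cos4\theta\,d\theta$. Up to $O(s^6)$,
\begin{equation}
|\partial\Omega|=2\pi R\left(1+\tfrac34s^2+\tfrac1{64}s^4+\tfrac{15}8s^2a_4+\tfrac{15}4a_4^2\right).
\end{equation}
To the same order,
\begin{equation}
W=\text{const}-2n_3s^2+\left(6n_4-6n_5-\tfrac23n_3\right)s^4+R^2\beta s^2a_4+\tfrac12R^2(P_4-P_1)a_4^2 . \label{eq:W4}
\end{equation}
The pure $s$ terms come from Eq.~\eqref{eq:Q01}, and the $a_4^2$ term comes from $\Delta_4$. For the cross term, the $\cos4\vartheta$ component of $1/p_s$ is $2q^4s^2/p^3+O(s^4)$. Equations~\eqref{eq:chihat}, \eqref{eq:PhiW}, and \eqref{eq:lower} then give
\begin{equation}
\beta=\frac2R\int_0^\infty\frac{J_1(qR)J_4(qR)\,q^4}{p^3}dq=\Lp\left[\frac x4(\psi_1-3\psi_2+3\psi_3-\psi_4)\right]. \label{eq:beta}
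\end{equation}
By Eq.~\eqref{eq:rec}, the bracket equals $(\N-2)\psi_2+\frac32\psi_3$, so $\beta=\frac12\D P_2-P_2+\frac32P_3$. Adding the two energies, we obtain
\begin{equation}
E_0=\text{const}+R^2\left(\cA s^4+\cB s^2a_4+\tfrac12\cC a_4^2\right)+O(s^6),
\end{equation}
with the coefficients in Eq.~\eqref{eq:ABC}. Eliminating $a_4$ gives Eq.~\eqref{eq:h}.

\section{Sign of the cubic coefficient of the deformation \label{app:sign}}

Since $\cC>0$,
\begin{equation}
\frac{h}{4R^2}=\min_c\left(\cA-c\cB+\frac{c^2}{2}\cC\right)\le\cA-\frac38\cB+\frac9{128}\cC . \label{eq:trial}
\end{equation}
The right side is linear in the $P_n$, and we show that it is the Laplace transform of a negative function.

Let $y=\psi_1-\psi_2$. Equation~\eqref{eq:rec} gives $\N y=2\psi_1+\psi_2-2xy$, $\N\psi_1=2\psi_1-xy$, and $\N\psi_2=xy-\psi_2$. Together with Eq.~\eqref{eq:beta}, we find
\begin{align*}
32\cA&=\Lp\left[(3-2\N)(1+2\N)y\right]=\Lp\left[-5y+x(20\psi_1+4\psi_2)-16x^2y\right],\\
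\cB&=\Lp\left[\tfrac54y+xy-3\psi_2+\tfrac32\psi_3\right],\\
\cC&=\Lp\left[4\psi_1-5\psi_2+\psi_4\right].
\end{align*}
The right side of Eq.~\eqref{eq:trial} is therefore $\Lp[xe^{-x}\rho(x)]/128$, where
\begin{equation}
\rho=-44I_1+179I_2-72I_3+9I_4+32x(I_1+2I_2)-64x^2(I_1-I_2).
\end{equation}
It suffices to prove that $\rho(x)<0$ for all $x>0$.

Put $\xi=x/2$. Equation~\eqref{eq:series} gives $e^x\rho=\sum_{j\ge1}\binom{2j}{j+1}\rho_j\,\xi^j/j!$ with
\begin{align}
\rho_j={}&-44+179\frac{j-1}{j+2}-72\frac{(j-1)(j-2)}{(j+2)(j+3)}
+9\frac{(j-1)(j-2)(j-3)}{(j+2)(j+3)(j+4)}\nonumber\\
&+96\frac{(j-1)^2}{2j-1}-192\frac{(j-1)(j-2)(j+1)}{(2j-1)(2j-3)}\nonumber\\
={}&-\frac{30\,(48j^3+208j^2-1265j+921)}{(2j-1)(2j-3)(j+2)(j+3)(j+4)}.
\end{align}
For $j=3+i$, the cubic in the numerator is $48i^3+640i^2+1279i+294$. Hence $\rho_j<0$ for all $j\ge3$, and dropping the terms with $j\ge6$ leaves
\begin{equation}
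\frac{e^x\rho}{\xi}<-44+\frac{131}2\xi-7\xi^2-\frac{323}{24}\xi^3-\frac{115}{12}\xi^4 .
\end{equation}
This polynomial is concave for $\xi>0$, so it lies below its tangent at $\xi=7/8$. That tangent has intercept $-3.75\ldots$ and slope $-3.34\ldots$, and is negative for $\xi>0$. This proves Eq.~\eqref{eq:hneg}.

As $R\to0$, $(\cA,\cB,\cC)\to(\frac3{128},\frac5{16},\frac78)$. As $R\to\infty$, Eq.~\eqref{eq:largeR} gives $R^5(\cA,\cB,\cC)\to(\frac{135}{256},\frac{675}{64},\frac{135}{4})$. These yield the limits quoted in Sect.~\ref{sec:reduction}.

\section{Fifth-order coefficient for the mobile deformed droplet \label{app:c5}}

On the MD branch, rotational symmetry implies $a_k=O(v^k)$. The quantities $\Phi$, $W$, and $|\partial\Omega|$ are unchanged by $\Omega\to-\Omega$, so odd modes enter them at least quadratically. The terms of $\Phi$ and $\partial_sE_0$ that are linear in $a_4$ vanish at $s=v=0$, and the same holds for $\partial_sW$ at nonzero $v$. Equations~\eqref{eq:Phiexp} and \eqref{eq:Wexp} therefore remain valid up to $O(v^6)$. The only new effect comes from the odd part of $u$, which couples $s$ to $a_3$:
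\begin{align}
\Delta_2s+g_2v^2+\tilde g_2sv^2+g_4v^4+\gamma_2va_3&=O(v^6), \label{eq:m2}\\
\Delta_3a_3+\gamma_1sv+\gamma_3v^3&=O(v^5). \label{eq:m3}
\end{align}

For an ellipse, Eq.~\eqref{eq:chihat} shows that the concentration contributes
\[
\frac{Rv}{\pi}\iint\frac{J_1(qR)J_3(qR)\,e^{-s}\cos\vartheta\cos3\vartheta}{p_s^2+v^2k_x^2}\,q\,dq\,d\vartheta
\]
to the left side of Eq.~\eqref{eq:m3}. Hence $\gamma_1=2R\ell_3$ and $\gamma_3=-R\ell_4/4$, where $\ell_j=\int J_1(qR)J_3(qR)q^3p^{-j}dq$. Let $Z=P_1-2P_2+P_3$. Equation~\eqref{eq:lower} gives $\ell_3=R^2Z/8$, and differentiation in $R$ gives $\ell_4=-R^2\D Z/48$.

To find $\gamma_2$, let $b(f,g)=(4\pi^2A)^{-1}\int\bar{\hat f}\,\hat g\,ik_x(1+|\bm k|^2)^{-2}d^2k$. This form is antisymmetric for real $f$ and $g$. Denoting derivatives with respect to $s$ and $a_3$ by subscripts $s$ and $a$, we have $\gamma_1=\partial_s b(\chi_a,\chi)$ and $\gamma_2=\partial_a b(\chi_s,\chi)$. Therefore
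\[
\gamma_2-\gamma_1=-2b(\chi_a,\chi_s)=R^2\int\frac{J_2(qR)J_3(qR)q^2}{p^2}dq=\frac{R^3}{2}(P_2-P_3),
\]
again by Eq.~\eqref{eq:lower}. In summary,
\begin{equation}
\gamma_1=\frac{R^3}{4}Z,\qquad\gamma_2=\frac{R^3}{4}(P_1-P_3),\qquad\gamma_3=\frac{R^3}{192}\D Z .
\end{equation}

At $\kappa_2=\kappa_*$ we have $\Delta_2=2mg_2/f_3$ and $\Delta_3=\frac83\kappa_*-R^2(P_1-P_3)$. To leading order $s=\hat sv^2$ and $a_3=\hat av^3$, with
\[
\hat s=-\frac{f_3}{2m},\qquad \hat a=-\frac{\gamma_1\hat s+\gamma_3}{\Delta_3}.
\]
Solving Eq.~\eqref{eq:m2} to order $v^4$ and substituting into Eq.~\eqref{eq:Phiexp}, we obtain
\begin{equation}
c_5=\frac{f_3}{g_2}\left(g_4+\tilde g_2\hat s+\gamma_2\hat a\right)+\Phi_1\hat s^2+\Phi_2\hat s+f_5 . \label{eq:c5}
\end{equation}

The three cases in Eq.~\eqref{eq:c5values} follow from Appendix~\ref{app:bessel}.
\begin{itemize}
\item At $R=1$ we have $\hat s\simeq-0.1922$, $\Delta_3\simeq0.2321$, and $\hat a\simeq0.01352$. Then
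\[
c_5\simeq1.664\,(-0.00129-0.00286+0.00062)-0.00119-0.00184+0.00201\simeq-0.0069 .
\]
\item As $R\to0$, we have $\hat s\to-1/4$ and $\tilde g_2/g_2\to4$, while $g_4/g_2$ and $\gamma_2\hat a/g_2$ tend to zero. Also $(f_3,\Phi_1,\Phi_2,f_5)/R^2\to(\frac1{32},-\frac18,0,\frac1{256})$. Thus $c_5/R^2\to-\frac1{32}-\frac1{128}+\frac1{256}=-\frac9{256}$.
\item As $R\to\infty$, we have $f_3/g_2\to1/6$, $\hat s\to-1/16$, $(\gamma_1,\gamma_2,\gamma_3)\to(-\frac18,\frac12,\frac1{128})$, and $\Delta_3\sim6/R$. Then $\hat a\sim-R/384$, and the other terms of Eq.~\eqref{eq:c5} are $O(1/R)$. Thus $c_5\sim-R/4608$.
\end{itemize}

\section{Cubic coefficient of the two-mode model \label{app:twomode}}

Reference~\cite{KKKN} restricts the shape to $r<R(1+a\cos2\theta)$ and takes the line-tension force to be exactly $-\kappa_2a$. We consider a sharp periphery, with the supply normalized by the actual area $\pi R'^2$, where $R'^2=R^2(1+a^2/2)$.

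We express this shape in the form~\eqref{eq:chart} with radius $R'$. The second moments give
\[
\tanh2s=\frac{\int r^4\cos2\theta\,d\theta}{\int r^4d\theta}+O(a^5)=2a-\tfrac92a^3+O(a^5),
\]
so $s=a-\frac{11}{12}a^3+O(a^5)$. The polar radius of an ellipse contains the term $\frac34R's^2\cos4\theta$, which must be canceled, so $a_4=-\frac34a^2+O(a^4)$. By Eq.~\eqref{eq:W4}, the force due to the concentration is
\[
-\partial_sW=R'^2\left[Y(R')s-4\left(\cA-\tfrac1{96}Y\right)s^3-2\beta sa_4\right]+O(a^5).
\]
Using $R'^2Y(R')=R^2[Y+\frac14a^2(2+\D)Y]+O(a^4)$ and $\beta=\cB-\frac54Y$, we find that this equals $\tilde g_0a-h_0a^3+O(a^5)$, with $h_0$ given by Eq.~\eqref{eq:h0}.

\end{document}
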